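\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\VaR}{VaR}

\begin{document}

\title{Convexity and nonconvexity of Gaussian chance constraints\\ in quadratic or general convex form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the chance constraint $\pP(A\xi+b\in K)\geq p$, where $K$ is a closed convex set with interior points, $\xi$ is a nondegenerate Gaussian vector with at least two components, and both $A$ and $b$ are decisions. We prove that the feasible set is convex only in the known cases, in which $K$ is a half-space or a slab and $p\geq 1/2$. In particular, the quadratic chance constraint of Lubin, Bienstock and Vielma, whose convexity at high probability levels had remained open, is nonconvex for every $p\in(0,1)$, and systems of such constraints are NP-hard. For centered constraints ($b=0$) on a Euclidean ball, the opposite conclusion holds. These are convex in all dimensions if $p\geq 2\Phi(\sqrt3)-1\approx0.917$, and in the plane exactly if $p\geq 1-1/e$.
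\end{abstract}

\section{Introduction}
In many optimization problems under uncertainty, a decision changes both the expected state of a system and its sensitivity to noise. The operator of a power grid chooses set points together with the response of the generators to forecast errors \cite{LBV,LDR}. In covariance steering, one chooses a nominal control together with a feedback gain \cite{QiOguri}. After linearization, the requirement that the state remain in a safe region with high probability takes the form
\begin{equation}\label{eq:general}
\pP(A\xi+b\in K)\geq p\qquad(p\in(0,1)),
\end{equation}
where $\xi$ is an $m$-dimensional random vector, $K\subset\R^k$ is closed and convex, and the pair $(A,b)$ is the decision or depends affinely on it. Whether \eqref{eq:general} defines a convex set determines whether it can be used, without approximation, in convex optimization.

Chance constraints go back to Charnes, Cooper and Symonds \cite{CCS}. If $\xi$ is log-concave and $A$ is fixed, Pr\'ekopa's theory \cite{Prekopa} gives convexity in $b$ at every level. Much less is known when $A$ varies. For Gaussian $\xi$ and $p\geq1/2$, convexity was proved for half-spaces in 1963 by Kataoka \cite{Kataoka} and by van de Panne and Popp \cite{PannePopp}, and for slabs half a century later by Lubin, Bienstock and Vielma \cite{LBV}. For other constraints one looks for \emph{eventual convexity}, that is, convexity for all $p$ beyond some threshold below one. Sufficient conditions have been obtained from \emph{independence} \cite{HS}, from \emph{elliptical symmetry} \cite{AM}, from \emph{transformed concavity} \cite{LAMR}, and recently for \emph{skewed laws and decision-dependent copulas} \cite{ZL25,ZL26}.

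The problem that motivated \cite{LBV} is not covered by these results. It is the case where $K$ is a disc, which models the limit on the apparent power of a transmission line. In \cite[Section 6]{LBV}, this \emph{quadratic chance constraint} was found numerically to be nonconvex at a level slightly above $1/2$. Its convexity at the levels close to one that occur in practice was left open, and we know of no later answer. Applications use approximations instead \cite{LBV,LDR,NS,QiOguri}.

The present paper answers this question. The quadratic chance constraint is {\bf nonconvex at every probability level}. The same holds for {\bf every convex target set other than a half-space or a slab}, without any smoothness assumption, so the results of \cite{Kataoka,PannePopp,LBV} form the complete list of convex cases. In all remaining cases, feasibility of systems of such constraints is {\bf NP-hard}, although $K$, $p$ and the law of $\xi$ are fixed. By comparison, the well-known hardness result in \cite{LAN} takes a discrete distribution as part of the input. These statements are proved in Section~\ref{sec:mean}.

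Our counterexamples need a nonzero mean $b$, and this cannot be avoided. In Section~\ref{sec:centered}, we show that centered constraints on a Euclidean ball are convex beyond a {\bf dimension-free} level, and we find the {\bf exact threshold} for the disc. The closest earlier results are those of \cite{AM,LAMR}, whose method gives a level that tends to one with the dimension; see Remark~\ref{rem:comparison}.

Our approach is related to the work of Geiersbach and Henrion \cite{GH} on optimality conditions under probabilistic state constraints. They use the \emph{spherical-radial decomposition} to write the probability as an average of one-dimensional probabilities, each determined by the \emph{radius function} at which a ray leaves the feasible set. Concavity of this function then yields exact first-order formulae. That concavity comes from joint convexity of the constraint, which excludes products of decisions and noise \cite[Lemma 2.3 and Remark 2.8]{GH}. In Section~\ref{sec:centered}, we use the same decomposition to compute derivatives up to second order in the presence of such products. An expansion in Cartesian coordinates gives the counterexamples. Integration by parts along the gradient of the constraint removes the dimension from the positive result.

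\subsection{Notation}
The Euclidean norm is $\|\cdot\|_2$, and $\B_k$ is the closed unit ball of $\R^k$. For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ the Frobenius norm. We write $\Phi$ for the standard normal distribution function and $\VaR_p(X):=\min\{r\mid\pP(X\leq r)\geq p\}$ for the $p$-quantile of $X$. The letter $C$ denotes a constant that may change from line to line.

A \emph{target set} is a closed convex set $K\subsetneq\R^k$ with nonempty interior. It is a \emph{slab} if
\[
K=\{x\mid c_-\leq\langle e,x\rangle\leq c_+\}\qquad(\|e\|_2=1,\ -\infty\leq c_-<c_+<\infty),
\]
so from now on half-spaces count as slabs. For $u=(A,b)\in\R^{k\times m}\times\R^k$, we put
\[
\varphi_K(u):=\pP(A\xi+b\in K),\qquad M_p(K):=\{u\mid\varphi_K(u)\geq p\}.
\]
By dominated convergence, $\varphi_K$ is continuous at $u$ whenever $\pP(A\xi+b\in\partial K)=0$.

\subsection{A Model Constraint}\label{subsec:model}
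The quadratic chance constraint of \cite{LBV} reads
\begin{equation}\label{eq:LBV}
\pP\big((a_1^\top\xi+b_1)^2+(a_2^\top\xi+b_2)^2\leq r\big)\geq p,
\end{equation}
with Gaussian $\xi$ and decisions $a_1,a_2\in\R^m$, $b_1,b_2,r\in\R$. Its feasible set is the epigraph of $q^2$, where $q(A,b):=\VaR_p(\|A\xi+b\|_2)$ and $A$ has rows $a_1^\top,a_2^\top$. The function $q$ is nonnegative and positively homogeneous, and $\{q\leq1\}=M_p(\B_2)$. Hence convexity of \eqref{eq:LBV}, of $q$, and of $M_p(\B_2)$ are equivalent. For a single square, convexity follows from a known result.

\begin{theorem}[\cite{Kataoka,PannePopp} and \cite{LBV}, Theorem 1 and Lemma 4]\label{thm:known}
Let $\xi$ be Gaussian with positive definite covariance matrix. If $K$ is a slab and $p\in[1/2,1)$, then $M_p(K)$ is convex.
\end{theorem}

\section{Constraints with a decision-dependent mean}\label{sec:mean}
The argument for nonconvexity uses little about the Gaussian law, so we develop it in a wider setting before returning to \eqref{eq:LBV}.

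\subsection{General framework}
\begin{assumption}\label{ass:density}
We have $m\geq2$, and $(\xi_1,\xi_2)$ has a positive, continuously differentiable density $\theta$ with
\[
\sup_{z\in\R^2}\,(1+\|z\|_2)^N\big(\theta(z)+|\partial_1\theta(z)|\big)<\infty\qquad\forall N\in\mathbb N.
\]
\end{assumption}

\noindent
This covers nondegenerate Gaussian vectors and finite mixtures of them. It is in force until the end of Section~\ref{subsec:arbitrary}. Only the first two columns of our matrices $A$ will be nonzero, so we may take $m=2$ in the proofs. We fix $p\in(0,1)$ and define $h$ by $\pP(\xi_1\leq h)=p$.

We shall establish nonconvexity in a form that is stable under perturbations. We say that $K$ has a \emph{gap at level $p$} if there is a segment $u^t=(A^t,b^t)=(1-t)u^0+tu^1$, $t\in[0,1]$, consisting of points of continuity of $\varphi_K$, such that
\begin{equation}\label{eq:gap}
\varphi_K(u^0)>p,\qquad\varphi_K(u^1)>p,\qquad\varphi_K(u^t)<p\quad\forall t\in[1/3,2/3].
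\end{equation}
We first construct gaps for the planar sets
\begin{equation}\label{eq:Kf}
K_f:=\{x\in\R^2\mid x_1+f(x_2)\leq0\},\qquad f\colon\R\to\R\text{ convex and not affine},\quad 0\leq f(s)\leq1+|s|^3.
\end{equation}
Afterwards, we show that every target set other than a slab looks like some $K_f$ under magnification.

\subsection{Expansion of the probability function along parallel rays}
Let $f$ be as in \eqref{eq:Kf}. For parameters $\alpha,\beta\in\R$ to be chosen later, define
\begin{equation}\label{eq:pi}
\pi(R,c):=\pP\big(R(\xi_1-h)+\alpha\xi_2+f(\beta(\xi_1-h)+\xi_2)\leq c\big).
\end{equation}
This equals $\varphi_{K_f}(A,b)$ for
\begin{equation}\label{eq:Ab}
A=\begin{pmatrix}R&\alpha\\ \beta&1\end{pmatrix},\qquad b=-\begin{pmatrix}Rh+c\\ \beta h\end{pmatrix},
\end{equation}
and this pair depends affinely on $(R,c)$. Second-order expansions like the next one are familiar from the sensitivity analysis of value-at-risk \cite{GLS}. What matters here is that $\beta$ occurs in the second-order term only, and occurs there linearly.

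\begin{lemma}\label{lem:expansion}
Fix $\alpha,\beta,c$ and put $G_c(s):=\alpha s+f(s)-c$. Then, as $R\to\infty$,
\[
\pi(R,c)=p-\frac1R\int_\R G_c(s)\theta(h,s)\D s
+\frac1{R^2}\int_\R\Big(\beta G_c(s)f'(s)\theta(h,s)+\tfrac12G_c(s)^2\partial_1\theta(h,s)\Big)\D s+o(R^{-2}).
\]
\end{lemma}
\begin{proof}
Let $\ell:=R^{1/4}$. By Assumption~\ref{ass:density}, the probability that $(\xi_1-h,\xi_2)\notin[-\ell,\ell]^2$ is $o(R^{-2})$. Convexity and the growth bound imply that $f$ has Lipschitz constant at most $C(1+x^2)$ on $[-x,x]$. For $R$ large and $|s|\leq\ell$, the function
\[
t\mapsto Rt+G_c(s)+f(s+\beta t)-f(s)
\]
therefore has difference quotients at least $R-CR^{1/2}\geq R/2$ on $[-\ell,\ell]$. Since $|G_c(s)|\leq CR^{3/4}$, it has exactly one zero $\rho=\rho(R,s)$ in this interval, and
\begin{equation}\label{eq:rho}
|\rho|\leq2|G_c(s)|/R\leq1,\qquad R\rho+G_c(s)=f(s)-f(s+\beta\rho).
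\end{equation}
This zero is the radius function of the ray $\{\xi_2=s\}$. Inside the square, the event in \eqref{eq:pi} is $\{\xi_1-h\leq\rho(R,\xi_2)\}$. Comparing it with $\{\xi_1-h\leq0\}$, we get
\begin{equation}\label{eq:rays}
\pi(R,c)-p=\int_{-\ell}^{\ell}\int_0^{\rho(R,s)}\theta(h+t,s)\D t\D s+o(R^{-2}).
\end{equation}
The inner integral equals $\rho\,\theta(h,s)+\frac12\rho^2\partial_1\theta(h+t^*,s)$ for some $|t^*|\leq|\rho|$. At each $s$ where $f$ is differentiable, hence almost everywhere, \eqref{eq:rho} gives
\[
R\rho\to-G_c(s),\qquad R\,(R\rho+G_c(s))\to\beta f'(s)G_c(s).
\]
By \eqref{eq:rho} and the Lipschitz estimate, both left-hand sides are bounded in modulus by a polynomial in $|s|$ that does not depend on $R$. Moreover, $\int_{|s|>\ell}|G_c(s)|\theta(h,s)\D s=o(R^{-1})$. The claim now follows from \eqref{eq:rays} by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:planar}
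Each set $K_f$ in \eqref{eq:Kf} has a gap at level $p$ in which all matrices $A^t$ are invertible.
\end{proposition}
\begin{proof}
Let $S$ be a random variable with density proportional to $\theta(h,\cdot)$. This density is positive, and $f'$ is nondecreasing and not constant. With an independent copy $\tilde S$, we thus have
\[
\Cov(S,f'(S))=\tfrac12\E\big[(S-\tilde S)(f'(S)-f'(\tilde S))\big]>0.
\]
Choose $\alpha$ so large that $\Cov(\alpha S+f(S),f'(S))>0$, and put $c_0:=\E[\alpha S+f(S)]$. The coefficient of $1/R$ in Lemma~\ref{lem:expansion} is then a positive multiple of $c-c_0$, and $\int G_{c_0}(s)f'(s)\theta(h,s)\D s>0$. Next, choose $\beta$ so large that the coefficient of $1/R^2$ is positive for $c=c_0$. Then there is some $R_0>|\alpha\beta|$ with $\pi(R_0,c_0)>p$.

For $R\geq R_0$, the matrix in \eqref{eq:Ab} is invertible, so $\varphi_{K_f}$ is continuous at the corresponding pair. Hence $\pi(R_0,c_0-3\delta)>p$ for some $\delta>0$. By the sign of the first-order term, any sufficiently large $R_1>R_0$ satisfies
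\[
\pi(R_1,c_0-\delta)<p,\qquad\pi(2R_1-R_0,c_0+\delta)>p.
\]
Now $(R_1,c_0-\delta)$ is the midpoint of the segment from $(R_0,c_0-3\delta)$ to $(2R_1-R_0,c_0+\delta)$. By continuity, this segment contains a subsegment with $\pi=p$ at its two ends and $\pi<p$ between them. Since $\theta>0$, the function $\pi$ is strictly increasing in $c$. Shifting the subsegment slightly towards larger $c$ gives $\pi>p$ at the ends, while $\pi<p$ persists on the compact middle third.
\end{proof}

\subsection{Nonconvexity and hardness for arbitrary target sets}\label{subsec:arbitrary}
A point of positive curvature or a corner would lead directly to a parabola or a wedge. The boundary of a convex set need have neither, and this is the reason for admitting general functions in \eqref{eq:Kf}. The choice of scales in the next proof is the one known in function theory under the name of P\'olya peaks.

\begin{lemma}\label{lem:blowup}
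Let $K$ be a target set that is not a slab. Then there are a function $f$ as in \eqref{eq:Kf} and affine maps $J_n\colon\R^2\to\R^k$, whose ranges meet $\operatorname{int}K$, such that $\mathbf 1_K(J_nx)\to\mathbf 1_{K_f}(x)$ for almost every $x\in\R^2$.
\end{lemma}
\begin{proof}
Suppose that $K$ coincides with a half-space near each of its boundary points. If a hyperplane $H$ supports $K$ at some point, then $H\cap K$ is nonempty, closed and open in $H$, so $H\subset K$. Two such hyperplanes cannot cross. Hence they are all parallel, and $K$, being the intersection of its supporting half-spaces, is a slab. As this is excluded, there is some $\bar x\in\partial K$ near which $K$ does not coincide with a half-space.

Choose $e$ with $\bar x-e\in\operatorname{int}K$. In a neighborhood of $\bar x$, the set $K$ consists of the points $\bar x+te+w$ with $w\in e^\perp$ and $t+F(w)\leq0$. Here $F$ is a finite convex function near $0\in e^\perp$ with $F(0)=0$, and it is not affine on any ball around $0$. So there is a segment, as close to $0$ as we like, on which $F$ is not affine. Parametrize it by $[-1,1]$, let $F_0$ be the resulting function, and let $l$ be the affine function that agrees with $F_0$ at $\pm1$. Then $F_0(0)<l(0)$. For $0<\gamma<l(0)-F_0(0)$, the function $F_0(s)-l(s)-\gamma s^2$ attains its minimum at some $s_0\in(-1,1)$. This means that
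\[
f_0(s):=F_0(s_0+s)-F_0(s_0)-(l'+2\gamma s_0)s\geq\gamma s^2
\]
for $s$ near zero. We restrict $K$ to the plane that contains the segment (translated by $\bar x$) and is parallel to $e$, and we absorb the subtracted affine terms into the first coordinate. This yields an affine map $J\colon\R^2\to\R^k$, whose range meets $\operatorname{int}K$, and some $\delta>0$ with
\[
Jx\in K\iff x_1+f_0(x_2)\leq0\qquad\forall x\in[-\delta,\delta]^2.
\]

Put $\omega(\tau):=\max\{f_0(\tau),f_0(-\tau)\}$, and let $\tau_n$ maximize $\omega(\tau)/\tau^3$ over $[\delta/n,\delta]$. The maximum is at least $\gamma n/\delta$, and $\omega$ is bounded. Therefore $\tau_n\to0$ and $\sigma_n:=\omega(\tau_n)\to0$. On $|s|\leq\delta/\tau_n$, the convex functions $f_n(s):=f_0(\tau_ns)/\sigma_n$ satisfy
\[
f_n(0)=0,\qquad\max\{f_n(1),f_n(-1)\}=1,\qquad0\leq f_n(s)\leq\max\{1,|s|^3\}.
\]
The upper bound follows from convexity if $|s|\leq1$ and from the choice of $\tau_n$ otherwise. Along a subsequence, the $f_n$ converge locally uniformly to a convex function $f$ on $\R$ with the same three properties. These properties prevent $f$ from being affine. Finally, let $J_nx:=J(\sigma_nx_1,\tau_nx_2)$. For fixed $x$ and large $n$, we have $J_nx\in K$ if and only if $x_1+f_n(x_2)\leq0$. The asserted convergence thus holds outside the null set $\partial K_f$.
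\end{proof}

\noindent
We can now prove the main result.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:density}, let $K$ be a target set that is not a slab. Then $K$ has a gap at every level $p\in(0,1)$. In particular, none of the sets $M_p(K)$, $p\in(0,1)$, is convex.
\end{theorem}
\begin{proof}
Take $f$ and $J_n$ from Lemma~\ref{lem:blowup}, and take the segment $u^t=(A^t,b^t)$ from Proposition~\ref{prop:planar}. Let $u_n^t$ be the pair representing the affine map $z\mapsto J_n(A^tz+b^t)$; it depends affinely on $t$. Since the $A^t$ form a compact set of invertible matrices, the densities of $A^t\xi+b^t$ are bounded by $C(1+\|x\|_2)^{-3}$ uniformly in $t$. Therefore
\[
\sup_{t\in[0,1]}|\varphi_K(u_n^t)-\varphi_{K_f}(u^t)|\leq C\int_{\R^2}\frac{|\mathbf 1_K(J_nx)-\mathbf 1_{K_f}(x)|}{(1+\|x\|_2)^3}\D x\to0,
\]
and \eqref{eq:gap} holds for $u_n^t$ if $n$ is large. As the range of $J_n$ meets $\operatorname{int}K$, the set $J_n^{-1}(\partial K)$ is the boundary of the convex set $J_n^{-1}(K)$ and has Lebesgue measure zero. Hence $\varphi_K$ is continuous at each $u_n^t$.
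\end{proof}

\begin{corollary}\label{cor:classification}
Let $\xi$ be Gaussian with positive definite covariance matrix and $m\geq2$. Let $K$ be a target set and $p\in(0,1)$. For $M_p(K)$ to be convex, it is \underline{necessary and sufficient} that $K$ be a slab and $p\geq1/2$.
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:known} and~\ref{thm:main}, only slabs with $p<1/2$ remain. After a linear change of the variables $(A,b)$, we may take $\xi$ to be standard Gaussian. Define $A$ by $Az:=\delta z_1e$, and let $b:=(c_++\delta^2)e$. Then $\varphi_K(\pm A,b)\to1/2$ as $\delta\downarrow0$, whereas $\varphi_K(0,b)=0$.
\end{proof}

A gap can be used to encode a binary variable. Consider systems in an unknown $x\in\R^N$ of the form
\begin{equation}\label{eq:system}
Bx\leq d,\qquad\varphi_K(u_i(x))\geq p'\quad(i=1,\dots,N),
\end{equation}
where the input consists of the rational data $B,d$ and affine maps $u_i$ with rational coefficients.

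\begin{theorem}\label{thm:hard}
Fix $\xi$, $K$ and $p$ as in Theorem~\ref{thm:main}. There is some $\delta>0$ for which it is NP-hard to distinguish systems \eqref{eq:system} that are solvable with $p'=p+\delta$ from those that are unsolvable with $p'=p-\delta$. In particular, deciding solvability with $p'=p$ is NP-hard.
\end{theorem}
\begin{proof}
Take a gap at level $p$. Since $\varphi_K$ is continuous at every point of the compact segment, we may perturb $u^0,u^1$ to rational points and find $\delta>0$ such that $\varphi_K(u^0),\varphi_K(u^1)>p+\delta$ and $\varphi_K(u^t)<p-\delta$ on $[1/3,2/3]$. These points do not depend on the input.

Given a 3-SAT formula in $N$ variables, let $u_i(x):=(1-x_i)u^0+x_iu^1$. Assign to the literals the values $x_i$ and $1-x_i$. As linear inequalities, require that $x\in[0,1]^N$ and that the three values in each clause have sum at least one. A satisfying assignment solves \eqref{eq:system} with $p'=p+\delta$. Conversely, a solution with $p'=p-\delta$ has no component in $[1/3,2/3]$. Each clause contains a literal of value at least $1/3$, hence of value greater than $2/3$. Rounding $x$ therefore satisfies the formula.
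\end{proof}

\begin{remark}
Theorem~\ref{thm:main} concerns the full space of coefficients $(A,b)$, as does the question in \cite{LBV}. A particular model may confine $(A,b)$ to a subspace on which the constraint is convex, and the results on eventual convexity quoted in the introduction are not affected. We also claim no lower bound on the margin $\delta$ as $p\to1$.
\end{remark}

\subsection{Consequences for the concrete quadratic constraint}
A disc is not a slab, so the observation in Section~\ref{subsec:model} and the preceding theorems give the answer to the question from \cite{LBV}.

\begin{corollary}\label{cor:LBV}
Let $\xi$ be Gaussian with positive definite covariance matrix and $m\geq2$. For every $p\in(0,1)$, the feasible set of \eqref{eq:LBV} is nonconvex, and feasibility of systems of linear inequalities and constraints \eqref{eq:LBV} is NP-hard.
\end{corollary}

\noindent
The following example makes the construction explicit.

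\begin{example}
Let $\xi\sim\mathcal N(0,I_2)$, $h=\Phi^{-1}(p)$, $f(s):=s^2$, $\alpha:=1$ and $\beta:=1+|h|$. Then $c_0=1$ and $G_1(s)=s+s^2-1$. Lemma~\ref{lem:expansion} gives
\[
\pi(R,c)=p+\frac{\Phi'(h)(c-1)}{R}+O(R^{-2}),\qquad
\pi(R,1)=p+\frac{\Phi'(h)(2\beta-\frac32h)}{R^2}+o(R^{-2}).
\]
Thus, as $R\to\infty$, the $p$-quantile of
\[
R(\xi_1-h)+\xi_2+(\beta(\xi_1-h)+\xi_2)^2
\]
tends to $1$ and is eventually smaller than $1$. No convex function of $R$ behaves in this way. To pass to the disc, use
\begin{equation}\label{eq:disc}
J_nx:=\Big(1+\frac{x_1}{2n^2},\frac{x_2}{n}\Big),\qquad J_nx\in\B_2\iff x_1+x_2^2+\frac{x_1^2}{4n^2}\leq0.
\end{equation}
For large $n$, constraint \eqref{eq:LBV} is therefore nonconvex on the plane, parametrized by $(R,c)$, on which
\[
a_1=\frac{(R,1)^\top}{2n^2},\quad b_1=1-\frac{Rh+c}{2n^2},\quad a_2=\frac{(\beta,1)^\top}{n},\quad b_2=-\frac{\beta h}{n},\quad r=1.
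\]
\end{example}

The condition $m\geq2$ cannot be dropped. For scalar noise, \cite[Lemma 7]{LBV} treats the special case $a_1=a_2=1$. The general case has an exact threshold.

\begin{proposition}\label{prop:scalar}
Let $m=1$, $\xi\sim\mathcal N(0,1)$ and $k\geq2$. Then $M_p(\B_k)$ is convex if and only if $p\geq2\Phi(1)-1\approx0.683$.
\end{proposition}
\begin{proof}
For $\lambda\geq0$, put $Q(\lambda,c):=\VaR_p(\lambda\xi^2-2c\xi)$. This function is continuous and positively homogeneous. We have $Q(1,c)=\rho(c)^2-c^2$, where $\rho(c)>0$ solves $\Phi(c+\rho)-\Phi(c-\rho)=p$. Implicit differentiation gives $\rho'=\tanh(c\rho)$. Hence $c\rho'\geq0$, $\rho\geq\rho(0)$, and
\[
\tfrac12\,\partial_c^2Q(1,c)=\big(1-(\rho')^2\big)\big(\rho^2+c\rho\rho'-1\big).
\]
If $p\geq2\Phi(1)-1$, then $\rho(0)\geq1$, so $Q(1,\cdot)$ is convex. By homogeneity and continuity, so is $Q$. Consequently, the convex polynomials $P$ of degree at most two with $\pP(P(\xi)\leq1)\geq p$ form a convex set. Along any segment,
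\[
\|A^t\xi+b^t\|_2^2\leq(1-t)\|A^0\xi+b^0\|_2^2+t\|A^1\xi+b^1\|_2^2,
\]
and convexity of $M_p(\B_k)$ follows.

If $p<2\Phi(1)-1$, then the even function $Q(1,\cdot)$ has a negative second derivative at zero. Choose $\bar c$ and $\gamma$ with $Q(1,\pm\bar c)<\gamma<Q(1,0)$. By \eqref{eq:disc}, the probability that $J_n(-2c\xi-\gamma,\xi)\in\B_2$ tends to $\pP(\xi^2-2c\xi\leq\gamma)$. For large $n$, it is thus greater than $p$ at $c=\pm\bar c$ and smaller than $p$ at $c=0$. So $M_p(\B_2)$ is not convex, and appending zero rows gives the same for $k>2$.
\end{proof}

\section{Centered constraints}\label{sec:centered}
We now let $\xi\sim\mathcal N(0,I_m)$, $b=0$ and $K=\B_k$, and we study
\[
\psi(A):=\pP(\|A\xi\|_2\leq1)\qquad(A\in\R^{k\times m}).
\]
Any other covariance matrix can be absorbed into $A$. Let $n:=\min\{k,m\}$, let $\sigma(A)\in\R^n$ be the vector of singular values, and let $Z\sim\mathcal N(0,I_n)$. Then $\psi=\psi_0\circ\sigma$, where
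\[
\psi_0(s):=\pP(W(Z)\leq1),\qquad W(z):=\sum_{i=1}^n\lambda_iz_i^2,\qquad\lambda_i:=s_i^2.
\]
The following result lets us work with $\psi_0$.

\begin{theorem}[Lewis \cite{Lewis}]\label{thm:lewis}
Let $g\colon\R^n\to\R\cup\{\infty\}$ be convex, lower semicontinuous, and invariant under permutations and sign changes of the coordinates. Then $g\circ\sigma$ is convex.
\end{theorem}

\subsection{Explicit formulae for the derivatives of the probability function}
Let $F$ be the distribution function of the chi-squared law with $n$ degrees of freedom, and let $\mu_\zeta$ be the uniform distribution on the sphere $\mathbb S^{n-1}$. With the radius function $\rho=\rho(s,v):=W(v)^{-1/2}$, the spherical-radial decomposition gives
\begin{equation}\label{eq:srd}
\pP(W(Z)\leq w)=\int_{\mathbb S^{n-1}}F(w\rho^2)\D\mu_\zeta(v)\qquad(w>0).
\end{equation}
The function $x\mapsto F(1/x)$, extended by $1$ for $x\leq0$, is infinitely differentiable. Hence $\psi_0$ is smooth on all of $\R^n$, and we may differentiate under the integral. In particular, $D\psi_0(s)s<0$ for $s\neq0$.

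Suppose now that all $s_i\neq0$. For a smooth function $H$ on $\R^n\setminus\{0\}$, put
\begin{equation}\label{eq:I}
I_w[H]:=\int_{\{W=w\}}\frac{H\,\gamma_n}{\|\nabla W\|_2}\D\mathcal H^{n-1}
=\int_{\mathbb S^{n-1}}H(\sqrt w\,\rho v)\,F'(w\rho^2)\,\rho^2\D\mu_\zeta(v),
\end{equation}
where $\gamma_n$ is the density of $Z$. The two integrals agree because each is the derivative in $w$ of $\E[H(Z)\mathbf 1_{\{w_0\leq W(Z)\leq w\}}]$ for $0<w_0<w$. Note that $w\mapsto I_w[1]$ is the density of $W(Z)$.

\begin{lemma}\label{lem:hessian}
For $d\in\R^n$, let $U(z):=\sum_is_id_iz_i^2$ and $V(z):=\sum_id_i^2z_i^2$. Then
\[
D\psi_0(s)d=-2I_1[U],\qquad-\tfrac12D^2\psi_0(s)[d,d]=I_1[V]-2\,\partial_wI_w[U^2]\big|_{w=1}.
\]
\end{lemma}
\begin{proof}
Replacing $s$ by $s+td$ replaces $W$ by $W+2tU+t^2V$. At $t=0$, the first two derivatives of $F(1/(W+2tU+t^2V))$, evaluated at $v$, are
\[
-2U\rho^4F'(\rho^2)\qquad\text{and}\qquad-2V\rho^4F'(\rho^2)+4U^2\big(2\rho^6F'(\rho^2)+\rho^8F''(\rho^2)\big).
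\]
By homogeneity, the spherical integrands of $I_1[U]$, $I_1[V]$ and $I_w[U^2]$ are $U\rho^4F'(\rho^2)$, $V\rho^4F'(\rho^2)$ and $U^2w^2\rho^6F'(w\rho^2)$. Comparing these expressions proves both formulae.
\end{proof}

Computing $\partial_w$ along straight rays brings in the dimension through $F''$. We compute it instead along the gradient lines of $W$. Integration by parts of this kind is a standard tool for differentiating probability functions; see \cite{Uryasev}.

\begin{lemma}\label{lem:flow}
Let $\Lambda:=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, $L_1(z):=\sum_i\lambda_i^2z_i^2$ and $L_2(z):=\sum_i\lambda_i^3z_i^2$. Then
\[
\partial_wI_w[H]=I_w\Big[\frac{\langle\Lambda z,\nabla H\rangle}{2L_1}-H\Big(\frac{w-\tr\Lambda}{2L_1}+\frac{L_2}{L_1^2}\Big)\Big].
\]
In particular, the density of $W(Z)$ is decreasing on $[\tr\Lambda,\infty)$.
\end{lemma}
\begin{proof}
Let $X:=\nabla W/\|\nabla W\|_2^2=\Lambda z/(2L_1)$. Then $I_w[H]$ is the outward flux of $H\gamma_nX$ through the ellipsoid $\{W=w\}$. The divergence theorem on the shell between two such ellipsoids gives
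\[
\partial_wI_w[H]=I_w\big[\langle X,\nabla H\rangle+H(\operatorname{div}X-\langle z,X\rangle)\big].
\]
Here $\operatorname{div}X=\tr\Lambda/(2L_1)-L_2/L_1^2$ and $\langle z,X\rangle=W/(2L_1)$. The last assertion is the case $H=1$.
\end{proof}

\subsection{A dimension-free probability level}
We need a sharp bound that converts a probability level into a condition on the weights. The device of adding two squares with weight $\lambda_i$ is taken from the study of extremal probabilities of quadratic forms \cite{SB}. Put
\[
p^*:=\pP(Z_1^2\leq3)=2\Phi(\sqrt3)-1\approx0.917.
\]

\begin{lemma}\label{lem:level}
If $\lambda_1=\max_i\lambda_i>0$, then $\pP(W(Z)\leq\tr\Lambda+2\lambda_1)\leq p^*$.
\end{lemma}
\begin{proof}
We may discard vanishing weights. Keep $\lambda_1$ fixed, let $w:=\tr\Lambda+2\lambda_1$, and regard the probability as a function $\Theta$ of $(\lambda_2,\dots,\lambda_n)\in(0,\lambda_1]^{n-1}$. Differentiating \eqref{eq:srd} gives
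\[
\partial\Theta/\partial\lambda_i=g(w)-g_i(w),\qquad g(x):=I_x[1],\quad g_i(x):=I_x[z_i^2].
\]
Under the probability density $z_i^2\gamma_n(z)$, the coordinates remain independent and $z_i^2$ is chi-squared with three degrees of freedom. Hence $g_i$ is the density of $W(Z)+\lambda_i(Z_{n+1}^2+Z_{n+2}^2)$, with two further independent standard normal variables. The added term is exponential with mean $2\lambda_i$, so $g-g_i=2\lambda_ig_i'$. Since $w\geq\tr\Lambda+2\lambda_i$, Lemma~\ref{lem:flow} in dimension $n+2$ shows that $g_i'(w)\leq0$. Thus $\Theta$ is nonincreasing in each variable. Its limit as all variables tend to zero is $p^*$.
\end{proof}

\begin{theorem}\label{thm:dimfree}
For all $k$ and $m$, the function $\psi$ is concave on the convex set
\[
\mathcal C:=\{A\mid\|A\|_F^2+2\|A\|^2\leq1\},
\]
and $\{\psi\geq p^*\}\subset\mathcal C$. Consequently, for $p\geq p^*$, the set $\{\psi\geq p\}$ is convex and $\psi$ is concave on it. For no $p<p^*$ is $\psi$ concave on $\{\psi\geq p\}$ in all dimensions.
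\end{theorem}
\begin{proof}
Let all $s_i\neq0$ and put $U_1(z):=\sum_i\lambda_is_id_iz_i^2$, so that $\langle\Lambda z,\nabla(U^2)\rangle=4UU_1$. Lemmas~\ref{lem:hessian} and~\ref{lem:flow} yield
\begin{align*}
-\tfrac12D^2\psi_0(s)[d,d]
&=I_1\Big[V-\frac{4UU_1}{L_1}+U^2\Big(\frac{1-\tr\Lambda}{L_1}+\frac{2L_2}{L_1^2}\Big)\Big]\\
&=I_1\Big[\sum_i\Big(d_i-\frac{2\lambda_is_iU}{L_1}\Big)^2z_i^2+\frac{U^2}{L_1}\Big(1-\tr\Lambda-\frac{2L_2}{L_1}\Big)\Big].
\end{align*}
Since $L_2\leq L_1\max_i\lambda_i$, this is nonnegative if $s$ belongs to the convex body
\[
\mathcal C_0:=\Big\{s\;\Big|\;\sum_is_i^2+2\max_is_i^2\leq1\Big\}.
\]
By continuity of $D^2\psi_0$, the function $\psi_0$ is concave on all of $\mathcal C_0$. Apply Theorem~\ref{thm:lewis} to the function that equals $-\psi_0$ on $\mathcal C_0$ and $\infty$ elsewhere. This shows that $\psi$ is concave on $\mathcal C$. If $s\notin\mathcal C_0$, then $1<\tr\Lambda+2\max_i\lambda_i$. As the distribution function of $W(Z)$ is strictly increasing on $(0,\infty)$, Lemma~\ref{lem:level} gives $\psi_0(s)<p^*$. This proves the inclusion and its consequence.

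For the last assertion, let $p<p^*$ and choose $h\in(0,\sqrt3)$ with $2\Phi(h)-1>p$. In dimension $n=N+1$, consider the line
\[
s_1(t):=\sqrt\varepsilon\,(1+t),\qquad s_2(t)=\dots=s_n(t):=N^{-1/2}\big(1-\tfrac12\varepsilon h^2(1+t)\big).
\]
By the law of large numbers, for $|t|<1$,
\[
\lim_{\varepsilon\downarrow0}\lim_{N\to\infty}\psi_0(s(t))=\pP\big((1+t)^2Z_1^2\leq h^2(1+t)\big)=2\Phi\big(h/\sqrt{1+t}\big)-1.
\]
The second derivative of the right-hand side at $t=0$ is $\frac12h(3-h^2)\Phi'(h)>0$. For small $t>0$, its values at $-t,0,t$ thus exceed $p$ and strictly violate midpoint concavity. The same is then true of $\psi_0(s(\cdot))$ for suitable $\varepsilon$ and $N$.
\end{proof}

\begin{remark}\label{rem:comparison}
Along a straight ray, $1/\rho$ is convex in $s$, and $x\mapsto F(x^{-2})$ is decreasing and concave for $0<x\leq(n+1)^{-1/2}$. This is the mechanism of \cite{AM,LAMR}. It gives concavity where $(n+1)\|A\|^2\leq1$, and matrices of rank one show that this region contains $\{\psi\geq p\}$ only if $p\geq2\Phi(\sqrt{n+1})-1$. The admissible risk $1-p$ is then exponentially small in $n$. The (B)-theorem \cite{CFM} is free of the dimension, but it gives log-concavity of $\psi_0$ in the variables $\log s_i$, which does not imply convexity of the level sets in $s$.
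\end{remark}

Because $p^*$ does not depend on the dimension, the result extends to function spaces.

\begin{corollary}\label{cor:hilbert}
Let $X,Y$ be centered, jointly Gaussian random elements of a separable Hilbert space $\mathcal X$, and let $p\in[p^*,1)$. Then
\[
\VaR_p(\|X+Y\|_{\mathcal X})\leq\VaR_p(\|X\|_{\mathcal X})+\VaR_p(\|Y\|_{\mathcal X}).
\]
\end{corollary}
\begin{proof}
In finite dimensions, $(X,Y)$ has the law of $(A\xi,B\xi)$ for suitable matrices. The function $A\mapsto\VaR_p(\|A\xi\|_2)$ is the gauge of the convex set $\{\psi\geq p\}$, hence subadditive. In general, let $P_j$ be the projection onto the first $j$ vectors of an orthonormal basis. Then $\pP(\|X\|_{\mathcal X}\leq r)=\inf_j\pP(\|P_jX\|_{\mathcal X}\leq r)$, so $\VaR_p(\|X\|_{\mathcal X})=\sup_j\VaR_p(\|P_jX\|_{\mathcal X})$. The same holds for $Y$ and $X+Y$, and the claim follows.
\end{proof}

\begin{example}
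Let $D$ be a bounded domain, $\phi_i\in L^2(D)$ and $\chi_i\in L^\infty(D)$. For a control $u\in L^2(D)$, let $y\in H_0^1(D)$ solve
\[
-\Delta y=\sum_{i=1}^m\xi_i(\phi_i+\chi_iu).
\]
Control and noise are coupled bilinearly, so the joint convexity used in \cite{GH} is not available. However, $y$ is a centered Gaussian element that depends affinely on $u$. By Corollary~\ref{cor:hilbert}, the constraint $\pP(\|y\|_{L^2(D)}\leq1)\geq p$ defines a convex set of controls for $p\geq p^*$, for instance for $p=0.95$, whatever the number $m$ of random terms.
\end{example}

\subsection{The exact threshold for two squares}
We return to \eqref{eq:LBV}, now with $b_1=b_2=0$.

\begin{theorem}\label{thm:two}
Let $\min\{k,m\}=2$ and $p\in(0,1)$. Then $\{\psi\geq p\}$ is convex if and only if $p\geq1-1/e\approx0.632$.
\end{theorem}
\begin{proof}
For $s\in\R^2\setminus\{0\}$, define $q(s)>0$ by $\psi_0(s/q(s))=p$, and let $q(0):=0$. This function is continuous and positively homogeneous, and it is smooth away from zero by the implicit function theorem. By Theorem~\ref{thm:lewis} and by restriction to diagonal matrices, $\{\psi\geq p\}$ is convex if and only if $q$ is. If $\psi_0(s)=p$ and $D\psi_0(s)d=0$, then
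\[
D^2q(s)s=0,\qquad D^2q(s)[d,d]=\frac{D^2\psi_0(s)[d,d]}{D\psi_0(s)s}.
\]
The denominator is negative. So $q$ is convex if and only if $D^2\psi_0(s)[d,d]\leq0$ at each such $s$, for a tangent vector $d\neq0$. By symmetry and continuity, it suffices to consider $s_1\geq s_2>0$.

Put $\tau:=(s_1^{-2}+s_2^{-2})/4$ and $\kappa:=(s_2^{-2}-s_1^{-2})/4\geq0$. In the coordinates $(s_1z_1,s_2z_2)=\sqrt w(\cos\vartheta,\sin\vartheta)$, and with $c:=\cos2\vartheta$, we have
\[
I_w[H]=\frac1{4\pi s_1s_2}\int_0^{2\pi}He^{-w(\tau-\kappa c)}\D\vartheta.
\]
Write $\E_\kappa$ for the average over $\vartheta$ with weight proportional to $e^{\kappa c}$. Let $\mu(\kappa)$ be the mean and $\nu(\kappa)$ the variance of $c$. Then $\mu'=\nu$ and $\nu'=\E_\kappa[(c-\mu)^3]$. The vector $d:=((1-\mu)s_1,-(1+\mu)s_2)$ gives
\[
U=w(c-\mu),\qquad V=w(1+\mu^2-2\mu c).
\]
By Lemma~\ref{lem:hessian}, $d$ is tangent, and
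\begin{equation}\label{eq:Gamma}
\Gamma:=-\frac{D^2\psi_0(s)[d,d]}{2I_1[1]}=1-\mu^2-2\E_\kappa\big[(2-\tau+\kappa c)(c-\mu)^2\big]
=1-\mu^2-2(2-\tau)\nu-2\kappa(\nu'+\mu\nu).
\end{equation}
At the point of the level curve with $s_1=s_2$, we have $\kappa=\mu=0$, $\nu=1/2$ and $p=1-e^{-\tau}$. There $\Gamma=\tau-1$, which proves that $p\geq1-1/e$ is necessary.

Now let $p\geq1-1/e$. The ellipse $\{W\leq1\}$ has area $\pi/(s_1s_2)=\pi\int\rho^2\D\mu_\zeta$. By \eqref{eq:srd} and Jensen's inequality,
\[
e^{-1}\geq1-p=\int_{\mathbb S^1}e^{-\rho^2/2}\D\mu_\zeta\geq e^{-1/(2s_1s_2)}\geq e^{-\tau}.
\]
Hence $\tau\geq1$, which settles the case $\kappa=0$. For $\kappa>0$, we have $\mu>0$, and integration by parts in $\vartheta$ gives $\mu=\kappa\E_\kappa[1-c^2]$. Consequently,
\[
1-\mu^2=\nu+\mu/\kappa,\qquad(\kappa\nu)'=\mu/\kappa-2\kappa\mu\nu.
\]
Inserting these identities into \eqref{eq:Gamma}, we obtain
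\[
\Gamma=2(\tau-1)\nu+T(\kappa)/\kappa,\qquad T:=j\kappa\nu-\mu,\qquad j:=1+2\kappa\mu.
\]
It remains to show that $T>0$ on $(0,\infty)$. The power series $\mu=\kappa/2-\kappa^3/16+\dots$ gives $T=\frac38\kappa^3+O(\kappa^5)$, so $T$ is positive near zero. At a first positive zero we would have $T'\leq0$ and $\kappa\nu=\mu/j$. But the latter implies
\[
T'=2(\mu+\kappa\nu)\kappa\nu+j\Big(\frac\mu\kappa-2\kappa\mu\nu\Big)-\nu
=2(\mu+\kappa\nu)\kappa\nu+\frac\mu\kappa\Big(1-\frac1j\Big)>0.
\]
So $T$ has no positive zero, and $\Gamma\geq0$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:LBV}, Proposition~\ref{prop:scalar} and Theorem~\ref{thm:two} determine all levels at which \eqref{eq:LBV} and its centered version are convex; for $m=1$, the centered feasible set with $r=1$ is simply a disc. For centered constraints with $\min\{k,m\}\geq3$, we do not determine the exact threshold. Theorems~\ref{thm:dimfree} and~\ref{thm:two} place it in $[1-1/e,\,p^*]$. The optimality of $p^*$ in Theorem~\ref{thm:dimfree} refers to concavity of $\psi$, which is a stronger property than convexity of its level sets.
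\end{remark}

\end{document}
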